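\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}

\title[A short proof of tightness for thick points]{A short proof of tightness for thick points in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stop planar Brownian motion when it leaves the unit disc, and let $\pi\epsilon^2\mu^*_\theta(\epsilon)$ be the longest time it spends in a disc of radius $\epsilon$. Rosen proved that
\[
\sqrt{\mu^*_\theta(\epsilon)}-\sqrt{2/\pi}\,\Big(\log\epsilon^{-1}-\tfrac12\log\log\epsilon^{-1}\Big)
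\]
is tight, and found the order of its right tail. We give a short proof of both statements which uses only textbook results. Knight's theorem on orthogonal martingales replaces the decoupling estimates, and the skew product gives the continuity estimate.
\end{abstract}

\maketitle

\section{Introduction}

Run a planar Brownian motion $W_t$ from the origin up to the time $\theta$ at which it leaves the unit disc $D_1$. Write $B(x,\ep)$ for the disc with center $x$ and radius $\ep$, and put
\begin{equation}\label{mu}
\mu_\theta(x,\ep)=\frac1{\pi\ep^2}\int_0^\theta 1_{B(x,\ep)}(W_t)\,dt,
\qquad \mu^*_\theta(\ep)=\sup_{x\in D_1}\mu_\theta(x,\ep).
\end{equation}
Dembo, Peres, Rosen and Zeitouni \cite{DPRZ} proved that $\sqrt{\mu^*_\theta(\ep)}\sim\sqrt{2/\pi}\log\ep^{-1}$ a.s. Rosen \cite{R} sharpened this to within $O(1)$. Let
\begin{equation}\label{m}
m_\ep=\sqrt{2/\pi}\,\Big(\log\ep^{-1}-\tfrac12\log\log\ep^{-1}\Big).
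\end{equation}
The purpose of this paper is to give a short proof of the following three theorems of \cite{R}.

\begin{theorem}\label{T1}
The variables $\sqrt{\mu^*_\theta(\ep)}-m_\ep$ are tight as $\ep\to0$:
\[
\lim_{z\to\infty}\varlimsup_{\ep\to0}\Pb\Big(\Big|\sqrt{\mu^*_\theta(\ep)}-m_\ep\Big|>z\Big)=0 .
\]
\end{theorem}

\begin{theorem}\label{T2}
There are $0<c,C,z_0<\infty$ such that for every $z\ge z_0$, the lower and upper limits as $\ep\to0$ of $\Pb\big(\sqrt{\mu^*_\theta(\ep)}\ge m_\ep+z\big)$ lie between $cze^{-2\sqrt{2\pi}z}$ and $Cze^{-2\sqrt{2\pi}z}$.
\end{theorem}

Now run Brownian motion on the unit sphere until it reaches distance $r^*$ from its starting point. Let $\bar\mu^*(\ep)$ be the longest time it spends in a cap of radius $\ep$, divided by the area of such a cap.

\begin{theorem}\label{T3}
For each $0<r^*<\pi$, Theorems \ref{T1} and \ref{T2} hold with $\bar\mu^*(\ep)$ in place of $\mu^*_\theta(\ep)$.
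\end{theorem}

We treat the plane and the sphere together by letting the radius vary. Fix $A\ge1$ and set
\begin{equation}\label{mupm}
\mu^+(\ep)=\sup_{x\in\R^2}\ \sup_{\ep/A\le r\le\ep}\mu_\theta(x,r),\qquad
\mu^-(\ep)=\sup_{x\in D_1}\ \inf_{\ep/A\le r\le\ep}\mu_\theta(x,r).
\end{equation}

\begin{theorem}\label{T4}
There are $0<c,C,z_0<\infty$, depending only on $A$, such that for every $z\ge z_0$
\begin{align}
\varlimsup_{\ep\to0}\Pb\Big(\sqrt{\mu^+(\ep)}\ge m_\ep+z\Big)&\le Cze^{-2\sqrt{2\pi}z},\label{up}\\
\varliminf_{\ep\to0}\Pb\Big(\sqrt{\mu^-(\ep)}\ge m_\ep+z\Big)&\ge cze^{-2\sqrt{2\pi}z},\label{low}\\
\varlimsup_{\ep\to0}\Pb\Big(\sqrt{\mu^-(\ep)}\le m_\ep-z\Big)&\le \exp\big(-ce^{\sqrt{\pi/2}\,z}\big).\label{left}
\end{align}
\end{theorem}

Since $\mu^-\le\mu^*_\theta\le\mu^+$, this contains Theorems \ref{T1} and \ref{T2}. The rate in \eqref{left} is a by-product which is not stated in \cite{R}.

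\subsection{Background}
The proof in \cite{R} works with excursion counts on the sphere, and then passes to occupation measures and to the plane. It draws on the barrier estimates for Galton--Watson processes of \cite{BRZ2}, and on the continuity and decoupling estimates of \cite{BRZ}. Its second moment is computed in three separate regimes, one of which needs the Wasserstein distance between the empirical law of the angular increments of excursions and its mean. Angular increments are also tracked in the recent proof of a limit law for the cover time of the torus \cite{DRZ}.

We keep the outline of \cite{R}: a first moment bound with a barrier, followed by a truncated second moment. This outline goes back to Bramson \cite{Br}, and was brought to planar Brownian motion in \cite{BK,BRZ}. In place of excursion counts we use local times of circles, whose square roots form a Bessel process of dimension zero. This device, and the changes of measure which go with it, were used for thick points by Jego \cite{J1,J2}. The proof becomes short because of two further observations.

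\smallskip
1. Take two nearby points. The radial motions inside disjoint discs around them, and the radial motion outside a disc containing both, are \emph{exactly} independent when each is run on its own clock. This is Knight's theorem, which was used in a similar way for windings by Pitman and Yor \cite{PY}. The clocks are dependent, but we need only upper bounds on the two inner ones, and these are supplied by the good event itself. One computation then covers all distances between the points.

\smallskip
2. Given the whole radial motion about a point, the angle is a Brownian motion on the circle. Occupation times of nearby discs therefore differ from their rotational averages by conditionally subgaussian amounts. Since the barrier event is radial, the continuity estimate does not interact with it.
\smallskip

We use no result from the papers just mentioned. Apart from stochastic calculus, we quote the skew product, the Ray--Knight theorems, Knight's theorem and the description of Bessel bridges from \cite{RY}, and Dudley's inequality from \cite{V}. Each is stated where it is needed. The theorems on excursion counts in \cite{R} are intermediate steps there, and we neither use nor reprove them.

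\subsection{Open problems}
Two questions raised in \cite{R} are not answered by our argument. The first is convergence in law in Theorem \ref{T1}, for which estimates up to constant factors are not enough. The second is tightness for the most visited site of simple random walk on $\mathbb Z^2$, where the rotational invariance behind both observations above is lost.

\subsection{Structure of the paper}
Section \ref{s-loc} introduces the local times. The upper and lower bounds are proved in Sections \ref{s-up} and \ref{s-low}, for centers away from the starting point. Section \ref{s-disc} deduces Theorem \ref{T4}. Section \ref{s-cont} proves the continuity estimate, and Section \ref{s-sph} treats the sphere. The Appendix contains two estimates for linear Brownian motion.

\subsection{Index of notation}
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$S,\ F_k,\ \theta_x,\ Y^x$ & Section \ref{s-loc} & $\rho$ & \eqref{rho}\\
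$\ell_x,\ R_x,\ M_x(U)$ & \eqref{skew}--\eqref{avg} & $g$, admissible & \eqref{adm}\\
$\lambda_u,\ \tau_n$ & \eqref{RK} & $\UU_k(x)$ & Section \ref{s-up}\\
$\beta,\ X_x,\ d,\ \psi_k$ & \eqref{defs} & $\II_x$ & \eqref{Ix}
\end{tabular}
\end{center}
Constants $c,C$ may change from line to line. They do not depend on $L$, $z$, $k$ or the centers of discs.

\section{Local times of circles}\label{s-loc}

At four distinct fixed times the positions of $W$ are a.s.\ not on a common circle. By Fubini's theorem, the occupation measure a.s.\ charges no circle. Occupation times of discs are thus continuous in the center and the radius.

Let $x_0=(3/2,0)$ and let $S$ be the closed disc of radius $1/2$ about $x_0$, so that $1\le|x|\le2$ on $S$. Let $F_k$ be a maximal $e^{-k}$-separated subset of $S$. Then $|F_k|\asymp e^{2k}$.

For $x\in S$, let $\theta_x$ be the exit time from $B(x,e)$ and let $Y^x_t=-\log|W_t-x|$. The skew product representation \cite[Chapter V, \S2]{RY} states that
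\begin{equation}\label{skew}
W_t=x+\exp\big(-\hat Y_{H_t}+i\Phi_{H_t}\big),\qquad H_t=\int_0^t|W_s-x|^{-2}ds,
\end{equation}
where $\hat Y$ and $\Phi$ are independent linear Brownian motions, and $H_\infty=\infty$. The time $T=H_{\theta_x}$ is the hitting time of $-1$ by $\hat Y$. Let $\ell_x(s)$ be the occupation density of $\hat Y$ at level $s$ up to time $T$, and let $R_x(s)=\sqrt{\ell_x(s)}$. For a disc or annulus $U$ of area $|U|$, put
\[
M_x(U)=\frac{2\pi}{|U|}\int_0^{\theta_x}1_U(W_t)\,dt .
\]
If $U$ is centered at $x$, with radii $e^{-b}<e^{-a}$ and $b\le\infty$, then by \eqref{skew}
\begin{equation}\label{avg}
M_x(U)=\int_a^b\ell_x(s)e^{-2s}ds\Big/\int_a^be^{-2s}ds .
\end{equation}

We use the Ray--Knight theorems \cite[Chapter XI, \S2]{RY} in two forms. Recall that $\mathrm{BESQ}^0$ is the nonnegative martingale solving $d\ell=2\sqrt\ell\,d\Gamma$, where $\Gamma$ is a Brownian motion. First, $(\ell_x(s))_{s\ge0}$ is a $\mathrm{BESQ}^0$ process. Its initial value is exponential of mean $2$ with probability $1-\log|x|\ge1-\log2$, and is zero otherwise. Second, let $\lambda_u(s)$ be the occupation density at level $s\ge0$, up to time $u$, of a reflected Brownian motion started at $0$. If $\tau_n=\inf\{u:\lambda_u(0)>n\}$, then
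\begin{equation}\label{RK}
(\lambda_{\tau_n}(s))_{s\ge0}\ \text{ is a $\mathrm{BESQ}^0$ process started at $n$.}
\end{equation}

The square root $R$ of a $\mathrm{BESQ}^0$ process solves $dR=d\Gamma-ds/(2R)$ until it is absorbed at $0$. We write $P_r$ for its law when $R(0)=r$.

Except where stated otherwise, $L$ is a large integer, and
\begin{equation}\label{rho}
\rho=2-\frac{\log L}{L}\in[3/2,2],\qquad\text{so that}\qquad \rho L=\sqrt{2\pi}\,m_{e^{-L}} .
\end{equation}
Since $(\log t)/t$ decreases for $t\ge e$, we have $L^{t/L}\le Ct$ for $1\le t\le L$. Hence for such $t$, and for $0\le z\le\sqrt L$,
\begin{equation}\label{rhob}
e^{-\rho^2t/2}\le Ct^2e^{-2t},\qquad e^{-\rho^2L/2}\ge cL^2e^{-2L},\qquad e^{-\rho z}\le Ce^{-2z}.
\end{equation}

Given $r>0$ and $a\in\R$, let $X(s)=r+a+\rho s-R(s)$. Let $\mathbf P_a$ be the law under which $X$ is a Brownian motion started at $a$. Let $E$ be an event, determined by time $t$, on which $R>0$ throughout $[0,t]$. By Girsanov's theorem and It\^o's formula for $\log R$,
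\begin{equation}\label{gir}
P_r(E)=e^{-\rho^2t/2}\,\mathbf E_a\bigg[e^{-\rho(a-X(t))}\sqrt{\frac r{R(t)}}\exp\Big(-\frac38\int_0^t\frac{ds}{R(s)^2}\Big);\,E\bigg].
\end{equation}

Let $g(u)=2\log(1+u)$. For an integer $t$, call $X$ \emph{admissible on $[0,t]$} if
\begin{equation}\label{adm}
\max_{[j,j+1]}X\ge-g(j\wedge(t-j))\qquad\text{for } j=1,\dots,t-1 .
\end{equation}
In particular, nonnegative paths are admissible. Combining \eqref{rhob} and \eqref{gir} with the Brownian estimate of Lemma \ref{L-ballot} in the Appendix gives the following bound.

\begin{lemma}\label{L-bar}
For integers $1\le t\le L$, all $r,v>0$ and all $a,b\in\R$,
\begin{multline*}
P_r\big(X\text{ admissible on }[0,t],\ X(t)\in[b,b+1],\ R(t)\ge v\big)\\
\le C\sqrt{rt/v}\,(1+a_+)(1+b_+)\,e^{-2t-\rho(a-b)} .
\end{multline*}
\end{lemma}

\section{Upper bounds}\label{s-up}

Let $\eta$ be the exit time from $B(x_0,2)$, and define $M(U)$ like $M_x(U)$, with $\eta$ in place of $\theta_x$.

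\begin{proposition}\label{P-up}
For $L$ large and $1\le z\le\sqrt L$,
\[
\Pb\Big(\exists\, y\in S,\ r\in[e^{-L}/A,e^{-L}]:\ \sqrt{M(B(y,r))}>\rho L+z\Big)\le Cze^{-2z}.
\]
\end{proposition}

Let $\UU_k(x)$ consist of the discs $B(y,r)$ and the annuli $B(y,r)\setminus B(y,r/e)$ with $|y-x|\le e^{-k}$ and $e^{-k}/A\le r\le e^{-k}$. All of these lie in $B(x,e^{1-k})$. The next lemma is proved in Section \ref{s-cont}.

\begin{lemma}\label{L-cont}
For $x\in S$, $k\ge1$ and $u\in\R$,
\[
\Pb\Big(\sup_{U\in\UU_k(x)}\sqrt{M_x(U)}>R_x(k-1)+u\ \Big|\ R_x(s),\,0\le s\le k-1\Big)\le Ce^{-3u}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P-up}]
Put $\alpha(k)=\rho k+z+g(k\wedge(L-k))$. Call $k\in\{1,\dots,L\}$ bad if $\sqrt{M(U)}>\alpha(k)$ for some $x\in F_k$ and $U\in\UU_k(x)$. On the event in the proposition, $L$ is bad. If $k$ is the smallest bad index, then for some $x\in F_k$
\begin{equation}\label{Ekx}
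\begin{gathered}
\sqrt{M\big(B(x,e^{-j})\setminus B(x,e^{-j-1})\big)}\le\alpha(j)\quad\text{for }1\le j\le k-2,\\
\sup_{U\in\UU_k(x)}\sqrt{M(U)}>\alpha(k).
\end{gathered}
\end{equation}
All the sets in \eqref{Ekx} lie in $B(x,1)$. We have $\eta\le\theta_x$ and $|W_\eta-x|\ge3/2$. So, given the path up to $\eta$, with probability at least $\log(3/2)$ it avoids $B(x,1)$ during $[\eta,\theta_x]$. The probability of \eqref{Ekx} is therefore at most $C\,\Pb(E_{k,x})$, where $E_{k,x}$ is the same event with $M_x$ in place of $M$.

Put $t=k-1$, $\gamma=g(k\wedge(L-k))$ and
\[
X(s)=z+\gamma+2+\rho s-R_x(s).
\]
On $E_{k,x}$, \eqref{avg} gives $\min_{[j,j+1]}R_x\le\alpha(j)$ for $1\le j\le t-1$. Also
\[
j\wedge(L-j)\le \big(j\wedge(t-j)\big)+\big(k\wedge(L-k)\big)+1 .
\]
Since $g$ is increasing and subadditive with $g(1)<2$, it follows that $X$ is admissible on $[0,t]$. Moreover $\alpha(k)-R_x(t)\ge X(t)-1$. By Lemma \ref{L-cont},
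\[
\Pb(E_{k,x})\le C\,\Eb\big[1\wedge e^{-3X(t)};\ X\text{ admissible on }[0,t]\big].
\]

Recall that $R_x(0)$ has a Gaussian tail. On $\{R_x(t)\le R_x(0)+t/2\}$ we have $X(t)\ge z+t-R_x(0)$, so this event contributes at most $Ce^{-3z-3k}$. Off this event, $t\ge1$ and $r=R_x(0)>0$. We condition on $r$ and use Lemma \ref{L-bar} with $v=t/2$ and $a=z+\gamma+2-r$. The contribution is at most
\[
C\,\Eb\big[\sqrt r\,e^{2r}\big]\,(z+\gamma)e^{-2k-\rho(z+\gamma)}\sum_{b\in\mathbb Z}(1+b_+)e^{\rho b}(1\wedge e^{-3b})
\le Cze^{-2z-2k-\gamma}.
\]
Finally we sum over the $O(e^{2k})$ points of $F_k$ and over $k$. Since $e^{-\gamma}=(1+k\wedge(L-k))^{-2}$, the total is at most $Cze^{-2z}$.
\end{proof}

\section{Lower bounds}\label{s-low}

Let $K$ be the large absolute constant provided by Lemma \ref{L-bridge} in the Appendix. Throughout this section $L$ is large and $K\le z\le\sqrt L$.

\begin{proposition}\label{P-low}
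We have
\[
\Pb\Big(\exists\, x\in S:\ \inf_{e^{-L}/A\le r\le e^{-L}}\sqrt{M_x(B(x,r))}\ge\rho L+z-4A^2\Big)\ge cze^{-2z}.
\]
\end{proposition}

Set
\begin{equation}\label{defs}
\begin{aligned}
\beta(s)&=\rho s+z+K+1,& X_x(s)&=\beta(s)-R_x(s),\\
d(s)&=(z+s)\wedge(K+L-s),&\qquad \psi_k&=d(k)^{1/8}.
\end{aligned}
\end{equation}
Let $\hat\II_x$ be the event that $X=X_x$ satisfies
\begin{itemize}
\item[(a)] $X(0)\in[z,z+1]$ and $X(L)\in[K,K+1]$;
\item[(b)] $0<X(s)\le2d(s)$ and $\beta(s)-X(s)\ge(K+s)/2$ for $0\le s\le L$;
\item[(c)] $X(k+2)\ge2\psi_k$ and $X(k-1)\le X(k+2)+\psi_k$ for $k=2,\dots,L-3$.
\end{itemize}
The second half of (c) will be the only link we need between the motions outside and inside the scale $e^{-k}$. Let
\begin{equation}\label{Ix}
\II_x=\hat\II_x\cap\Big\{\inf_{e^{-L}/A\le r\le e^{-L}}\sqrt{M_x(B(x,r))}\ge R_x(L)-4A^2\Big\}.
\end{equation}
By (a), $R_x(L)\ge\rho L+z$ on $\II_x$. So $\II_x$ implies the event in Proposition \ref{P-low}.

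\begin{lemma}[First moment estimate]\label{L-1}
For $x\in S$, $\ \Pb(\II_x)\ge cze^{-2z}e^{-2L}$.
\end{lemma}

\begin{lemma}[Second moment estimate]\label{L-2}
If $x,y\in S$, $2\le k\le L-3$ and $e^{-k-1}<|x-y|\le e^{-k}$, then
\[
\Pb(\II_x\cap\II_y)\le Cze^{-2z}e^{-4L+2k}\,d(k)^5e^{-\psi_k}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P-low}]
Let $Z$ be the number of $x\in F_L\cap B(x_0,e^{-2}/2)$ for which $\II_x$ occurs. By Lemma \ref{L-1}, $\Eb Z\ge cze^{-2z}$. Each $x$ has at most $Ce^{2(L-k)}$ points of $F_L$ within distance $e^{-k}$, for $k\le L$. In particular, the pairs with $|x-y|\le e^{2-L}$ contribute at most $C\,\Eb Z$ to $\Eb Z^2$. All other pairs are covered by Lemma \ref{L-2}. Thus
\[
\Eb Z^2\le C\,\Eb Z+Cze^{-2z}\sum_{k=2}^{L-3}d(k)^5e^{-d(k)^{1/8}}\le C\,\Eb Z,
\]
and $\Pb(Z\ge1)\ge(\Eb Z)^2/\Eb Z^2\ge cze^{-2z}$.
\end{proof}

\subsection{First moment estimate}

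\begin{proof}[Proof of Lemma \ref{L-1}]
With probability at least $c$ we have $R_x(0)\in[K,K+1]$, that is, $a=X_x(0)\in[z,z+1]$. Condition on $a$ and apply \eqref{gir} with $t=L$. On $\hat\II_x$ we have $\int_0^LR^{-2}ds\le4/K$ and $R(L)\le3L$. By \eqref{rhob}, the density in \eqref{gir} is then at least $cL^{3/2}e^{-2L-2z}$.

By \eqref{kernel}, the $\mathbf P_a$-probability that $X$ stays positive on $[0,L]$ and ends in $[K,K+1]$ is at least $czL^{-3/2}$. Given this, (b) and (c) hold with probability at least $1/2$, by Lemma \ref{L-bridge}. Hence $\Pb(\hat\II_x)\ge cze^{-2z-2L}$.

By \eqref{avg}, for all $r\in[e^{-L}/A,e^{-L}]$,
\[
|M_x(B(x,r))-\ell_x(L)|\le2A^2\int_0^\infty e^{-2u}|\ell_x(L+u)-\ell_x(L)|\,du .
\]
Given $\ell_x$ on $[0,L]$, the increment $\ell_x(L+u)-\ell_x(L)$ has mean zero and variance $4u\ell_x(L)$. So the right side has conditional mean at most $2A^2R_x(L)$. With conditional probability at least $1/2$ it is at most $4A^2R_x(L)$, and then the second event in \eqref{Ix} occurs.
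\end{proof}

\subsection{Second moment estimate}

Fix $x,y,k$ as in Lemma \ref{L-2}, and put $t=L-k-2$ and $h=\beta(k+2)$. Let $\zeta$ be a reflected Brownian motion started at $0$, with occupation densities $\lambda_u(s)$. For $a\ge0$, let $\JJ(a)$ be the event that \emph{for some} zero $u$ of $\zeta$,
\begin{equation}\label{J}
\begin{gathered}
\sqrt{\lambda_u(0)}\le h-a,\qquad \sqrt{\lambda_u(s)}\le h+\rho s\quad\text{for }0\le s\le t,\\
\sqrt{\lambda_u(t)}\ge\rho L+z .
\end{gathered}
\end{equation}
Because $u$ is left free, this event does not refer to any outside clock. The next lemma shows that the freedom costs little.

\begin{lemma}\label{L-J}
$\Pb(\JJ(a))\le C\sqrt{d(k)}\,(1+a)e^{-2t-\rho a}$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the first zero $u$ of $\zeta$ with $\sqrt{\lambda_u(t)}\ge\rho L+z$. Since $\lambda_u(s)$ increases in $u$, $\JJ(a)$ is the event that \eqref{J} holds at the stopping time $\sigma$.

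Let $\sigma'$ be the time at which $\lambda_u(0)$ first exceeds $\lambda_\sigma(0)+3h$. By \eqref{RK}, $\lambda_{\sigma'}-\lambda_\sigma$ is a $\mathrm{BESQ}^0$ process started at $3h$, independent of the path up to $\sigma$. By the maximal inequality, it stays below $6h$ with probability at least $1/2$. Suppose that it does, and that $\JJ(a)$ occurs.

Let $j$ be the integer with $j-1\le\sqrt{\lambda_\sigma(0)}<j$. Then $1\le j\le h-a+1$, and $0<j^2-\lambda_\sigma(0)\le 2j-1\le3h$. So $\sigma\le\tau_{j^2}\le\sigma'$. Since $(h+\rho s)^2+6h\le(h+3+\rho s)^2$, we conclude from \eqref{RK} that
\[
\Pb(\JJ(a))\le2\sum_{1\le j\le h-a+1}P_j\big(R(s)\le h+3+\rho s\text{ on }[0,t],\ R(t)\ge\rho L+z\big).
\]

Apply Lemma \ref{L-bar} with $r=j$, with $a_j=h+3-j$ in place of $a$, and with $v=\rho L+z$. As $h+\rho t=v+K+1$, only $b=0,\dots,K+4$ are needed. The $j$th term is thus at most $C\sqrt{ht/v}\;a_je^{-2t-\rho a_j}$. We have $ht/v\le C(h\wedge t)\le Cd(k)$. The $a_j$ are at least $a+2$ and have unit spacing, so summing over $j$ proves the lemma.
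\end{proof}

\begin{proof}[Proof of Lemma \ref{L-2}]
Knight's theorem \cite[Theorem V.1.9]{RY} says the following. Let $N^1,\dots,N^n$ be continuous local martingales started at $0$, with $\langle N^i\rangle_\infty=\infty$ and $\langle N^i,N^j\rangle=0$ for $i\ne j$. Then $N^i=\Gamma^i(\langle N^i\rangle)$ for independent Brownian motions $\Gamma^i$. We apply it to
\begin{gather*}
N^1=-\int1_{\{Y^x<k-1\}}\,dY^x,\\
N^2=\int1_{\{Y^x>k+2\}}\,dY^x,\qquad N^3=\int1_{\{Y^y>k+2\}}\,dY^y .
\end{gather*}
These martingales move only while $W$ is, respectively, outside $B(x,e^{1-k})$, inside $B(x,e^{-k-2})$, and inside $B(y,e^{-k-2})$. The three regions are disjoint, so the martingales are orthogonal. Their brackets tend to infinity by \eqref{skew}, since linear Brownian motion spends infinite time in every half-line.

By Tanaka's formula and Skorokhod's lemma,
\begin{gather*}
(k-1-Y^x)_+=\zeta^1(\langle N^1\rangle),\\
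(Y^x-k-2)_+=\zeta^2(\langle N^2\rangle),\qquad (Y^y-k-2)_+=\zeta^3(\langle N^3\rangle),
\end{gather*}
where $\zeta^i$ is the Skorokhod reflection of $\Gamma^i$, started from a deterministic point. For $i=2,3$ this point is $0$. In particular $\zeta^1,\zeta^2,\zeta^3$ are independent.

For $0\le s\le k-1$, $\ell_x(s)$ is the occupation density of $\zeta^1$ at level $k-1-s$, up to its hitting time of $k$. Hence the event
\begin{multline*}
\OO(b)=\big\{X_x(0)\in[z,z+1],\ X_x\ge0\text{ on }[0,k-1],\\
X_x(k-1)\in[b,b+1],\ R_x(k-1)\ge k/2\big\}
\end{multline*}
depends only on $\zeta^1$. By Lemma \ref{L-bar} and \eqref{rhob}, for $b\ge0$
\[
\Pb(\OO(b))\le Cz(1+b)e^{-2k-2z+\rho b}.
\]

For $s\ge0$, $\ell_x(k+2+s)$ is the occupation density of $\zeta^2$ at level $s$ up to the time $\langle N^2\rangle_{\theta_x}$, which is a zero of $\zeta^2$. The same holds for $\ell_y$ and $\zeta^3$. Write $\JJ^i(a)$ for the event $\JJ(a)$ defined with $\zeta^i$. Then (a), (b) and (c) show that
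\[
\II_x\cap\II_y\subset\bigcup_{0\le b\le2d(k-1)}\OO(b)\cap\JJ^2\big((b-\psi_k)_+\big)\cap\JJ^3(2\psi_k),
\]
where $b$ runs over the integers. The three events on the right are independent. By Lemma \ref{L-J}, the probability of their intersection is at most
\[
Cz\,(1+b)^2\,d(k)\,\psi_k\;e^{-2k-2z+\rho b}\;e^{-2t-\rho(b-\psi_k)}\;e^{-2t-2\rho\psi_k}.
\]
The factors $e^{\pm\rho b}$ cancel, and a factor $e^{-\rho\psi_k}$ remains. Since $t=L-k-2$, summing over $b$ completes the proof.
\end{proof}

\section{Occupation measure in the unit disc}\label{s-disc}

In this section we prove Theorem \ref{T4}. For real $L$, let $\Xi^\pm(L)=\sqrt{2\pi\mu^\pm(e^{-L})}$. Suppose that in the definition of $\Xi^\pm(L)$ we replace $D_1$ by the disc of radius $e^a$ about the starting point of the motion. By Brownian scaling, the result has the law of $\Xi^\pm(L+a)$. Enlarging the disc can only increase \eqref{mupm}, so $\Xi^\pm(L)$ is stochastically increasing in $L$.

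\subsection{The right tail}
With positive probability $W$ hits $\partial B(x_0,1/4)$ before time $\eta$. Follow it from that moment until it has moved a distance $e^{-2}$. This piece of path ends before $\eta$. For $L$ large, any disc of radius at most $e^{-L}$ which meets it has its center in $S$. By the strong Markov property and Proposition \ref{P-up},
\[
\Pb\big(\Xi^+(L-2)>\rho L+z\big)\le Cze^{-2z},\qquad 1\le z\le\sqrt L .
\]
In the other direction, $B(x,e)\subset B(0,e^2)$ for all $x\in S$. So Proposition \ref{P-low} gives
\[
\Pb\big(\Xi^-(L+2)\ge\rho L+z-4A^2\big)\ge cze^{-2z},\qquad K\le z\le\sqrt L .
\]
Take $L=\lceil\log\ep^{-1}\rceil+2$ in the first bound and $L=\lfloor\log\ep^{-1}\rfloor-2$ in the second. In both cases $\rho L=\sqrt{2\pi}\,m_\ep+O(1)$, and \eqref{up} and \eqref{low} follow by monotonicity.

\subsection{The left tail}
By \eqref{low} there is $p>0$ such that $\Pb\big(\sqrt{\mu^-(\ep)}>m_\ep\big)\ge p$ for all small $\ep$. Let $N=\lfloor e^{\sqrt{\pi/2}\,z}\rfloor$. Consider $N$ consecutive pieces of the path, starting at time $0$, each ending when it has moved a distance $1/N$ from its own starting point. The discs of radius $1/N$ about these starting points lie in $D_1$, and all the pieces end by time $\theta$.

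By the strong Markov property and scaling, $\mu^-(\ep)$ is therefore at least the maximum of $N$ independent copies of $\mu^-(N\ep)$. Also $m_{N\ep}\ge m_\ep-\sqrt{2/\pi}\log N\ge m_\ep-z$. Hence for $\ep$ small
\[
\Pb\Big(\sqrt{\mu^-(\ep)}\le m_\ep-z\Big)\le(1-p)^N,
\]
which proves \eqref{left}.\qed

\section{Continuity estimates}\label{s-cont}

We begin with a bound for the angular motion. Here $\|\cdot\|$ is the norm of $L^2(\R/2\pi\mathbb Z)$.

\begin{lemma}\label{L-ang}
Let $\Phi$ be Brownian motion on $\R/2\pi\mathbb Z$, started anywhere. Let $F_u(\phi)$, $0\le u\le T$, be deterministic, bounded and jointly measurable, with $\int F_u(\phi)\,d\phi=0$ for each $u$. If $\int_0^T\|F_u\|^2du\le\sigma^2$, then
\[
\Pb\Big(\Big|\int_0^TF_u(\Phi_u)\,du\Big|> v\Big)\le2e^{-cv^2/\sigma^2},\qquad v>0,
\]
with an absolute constant $c$.
\end{lemma}

\begin{proof}
Let $p_u$ be the heat kernel of the circle. By Parseval's identity,
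\[
\Big\|p_u-\frac1{2\pi}\Big\|^2=\frac1{2\pi}\sum_{n\ne0}e^{-n^2u},\qquad
\|p_u'\|^2=\frac1{2\pi}\sum_nn^2e^{-n^2u}\le Cu^{-3/2}e^{-u/2}.
\]
So $\|p_u-1/2\pi\|^2$ and $\|p'_u\|$ are both integrable over $(0,\infty)$. By It\^o's formula,
\[
F_u(\Phi_u)=(p_u*F_u)(\Phi_0)+\int_0^u(p'_{u-s}*F_u)(\Phi_s)\,d\Phi_s .
\]
The stochastic integral is bounded by $2\sup|F|$, so we may integrate in $u$ and use the stochastic Fubini theorem. This gives $\int_0^TF_u(\Phi_u)\,du=a+\int_0^Th_s\,d\Phi_s$, where
\[
|a|\le\int_0^T\Big\|p_u-\frac1{2\pi}\Big\|\,\|F_u\|\,du\le C\sigma,\qquad
|h_s|\le\int_s^T\|p'_{u-s}\|\,\|F_u\|\,du .
\]
By Young's convolution inequality, $\int_0^Th_s^2\,ds\le C\sigma^2$. The exponential martingale inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-cont}]
Write $t=k-1$, $R=R_x$, and
\[
\omega=\sup_{u\ge0}\frac{R(t+u)-R(t)}{1+u},\qquad \Lambda=\sup_{u\ge0}e^{-u}R(t+u)\le R(t)+\omega .
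\]
Since $R$ has negative drift, given $R$ on $[0,t]$ we have $\omega>v$ with probability at most $\Pb(\exists u:\Gamma_u>v+vu)=e^{-2v^2}$.

For a function $f$ on the plane, let $\bar f$ be its average over rotations about $x$. Put $f_U=2\pi1_U/|U|$ and split
\[
M_x(U)=\int_0^{\theta_x}\bar f_U(W_s)\,ds+\Delta(U),\qquad \Delta(U)=\int_0^{\theta_x}(f_U-\bar f_U)(W_s)\,ds .
\]
For $U\in\UU_k(x)$, the function $\bar f_U$ is at most $Ce^{2k}$, vanishes off $B(x,e^{-t})$, and has integral $2\pi$. So the first term equals $\int_0^\infty R(t+u)^2w(u)\,du$ for a probability density $w(u)\le Ce^{-2u}$. By Minkowski's inequality, it is at most $(R(t)+C\omega)^2$.

To bound $\Delta$, condition on $\hat Y$ in \eqref{skew}. This fixes $T$, $R$ and $\Lambda$, and leaves $\Phi$ a Brownian motion. Let $U,U'\in\UU_k(x)$ be two discs, or two annuli, with parameters $(y,r)$ and $(y',r')$. Put $\delta=e^k|(y,r)-(y',r')|$ and $f=f_U-f_{U'}$, so that $\int_{\R^2}f^2\le Ce^{2k}\delta$. By \eqref{skew},
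\[
\Delta(U)-\Delta(U')=\int_0^TF_u(\Phi_u)\,du,\qquad F_u(\phi)=e^{-2\hat Y_u}(f-\bar f)\big(x+e^{-\hat Y_u+i\phi}\big).
\]
Each $F_u$ has integral zero. By the occupation formula and polar coordinates,
\[
\int_0^T\|F_u\|^2du\le\int_t^\infty\ell_x(s)e^{-4s}\big\|f(x+e^{-s+i\,\cdot})\big\|^2ds
\le\Lambda^2e^{-2t}\int_{\R^2}f^2\le C\Lambda^2\delta .
\]
Lemma \ref{L-ang} now gives $\Pb\big(|\Delta(U)-\Delta(U')|>\Lambda v\,\big|\,\hat Y\big)\le2e^{-cv^2/\delta}$.

We use the following case of Dudley's inequality \cite[Theorem 8.1.6]{V}. If a continuous process on a bounded subset of $\R^3$ satisfies $\Pb(|\xi_p-\xi_q|>v)\le2e^{-cv^2/|p-q|}$, then $\Pb(\sup_{p,q}|\xi_p-\xi_q|>v)\le C'e^{-c'v^2}$, where $c',C'$ depend only on $c$ and the set. Our parameter $e^k(y-x,r)$ ranges over a fixed bounded set, and $\Delta(U)=0$ when $y=x$. Hence $\sup_U|\Delta(U)|\le\Lambda G$, where $G\ge0$ and $\Pb(G>v\,|\,\hat Y)\le Ce^{-cv^2}$.

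Altogether, for all $U\in\UU_k(x)$,
\[
M_x(U)\le(R(t)+C\omega)^2+(R(t)+\omega)G\le(R(t)+C\omega+G)^2 .
\]
Given $R$ on $[0,t]$, both $\omega$ and $G$ have uniformly Gaussian tails, and the lemma follows.
\end{proof}

\section{From the plane to the sphere}\label{s-sph}

\begin{proof}[Proof of Theorem \ref{T3}]
Project stereographically, sending the starting point to $0$. The metric becomes $\kappa(x)|dx|^2$ with $\kappa(x)=(1+|x|^2/4)^{-2}$, and the cap of radius $r^*$ becomes $B(0,a)$ with $a=2\tan(r^*/2)$. The spherical motion becomes a time change of $W$. A set with image $U$ has area $\int_U\kappa$, and occupation time $\int\kappa(W_t)1_U(W_t)\,dt$, the integral being taken up to the exit from $B(0,a)$.

There is $A_0=A_0(r^*)\ge1$ with the following property for small $\ep$. Each cap of radius $\ep$ which meets the cap of radius $r^*$ projects to a Euclidean disc with radius in $[\ep/A_0,A_0\ep]$. Every $x\in B(0,a)$ is the center of such a disc, as we see by letting the radius of a disc about $x$ grow continuously. On each of these discs $\kappa$ is constant up to a factor $1+O(\ep)$. Taking $A=A_0^2$ and scaling $B(0,a)$ to $D_1$, we obtain a coupling in which
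\[
(1-C\ep)\,\mu^-(A_0\ep/a)\le\bar\mu^*(\ep)\le(1+C\ep)\,\mu^+(A_0\ep/a).
\]
Since $m_{A_0\ep/a}=m_\ep+O(1)$ and $\ep\,m_\ep\to0$, the result follows from Theorem \ref{T4}.
\end{proof}

\section{Appendix: Barrier estimates}

By the reflection principle, Brownian motion killed at $0$ has transition density
\begin{equation}\label{kernel}
q_t(a,b)=\frac{e^{-(a-b)^2/2t}}{\sqrt{2\pi t}}\big(1-e^{-2ab/t}\big),\qquad a,b>0 .
\end{equation}
In particular $q_t(a,b)\le ab\,t^{-3/2}$ and $\int_0^\infty q_t(a,b)\,db\le a/\sqrt t$. The first lemma is a simple relative of the estimates for decorated walks in \cite{CHL}. We prove it directly.

\begin{lemma}\label{L-ballot}
For integers $t\ge1$ and $a,b\in\R$,
\[
\mathbf P_a\big(X\text{ admissible on }[0,t],\ X(t)\in[b,b+1]\big)\le C(1+a_+)(1+b_+)\,t^{-3/2}.
\]
\end{lemma}

\begin{proof}
We may assume $t\ge3$. Let $n=\lfloor t/3\rfloor$ and
\[
\pi_n(a)=\mathbf P_a\Big(\max_{[j,j+1]}X\ge-g(j+1)\text{ for }j=1,\dots,n-1\Big).
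\]
On the event in the lemma, both $X(s)$ and $b+1+X(t-s)-X(t)$, $0\le s\le n$, satisfy the condition in $\pi_n$. These are independent Brownian motions. Given them, the independent increment $X(t-n)-X(n)$ must fall in a prescribed unit interval. So the probability is at most $Ct^{-1/2}\pi_n(a)\pi_n(b+1)$. Since $\pi_n$ is increasing, it suffices to show that
\begin{equation}\label{one}
\pi_n(a)\le Ca/\sqrt n\qquad\text{for }a\ge1 .
\end{equation}

For $a\ge1$ the condition in $\pi_n$ holds for $j=0$ as well. Fix $1\le i\le n$, and let $\omega$ be the oscillation of $X$ on $[i-1,i]$. Suppose that the condition holds and that $X$ attains its minimum over $[0,n]$ in $[i-1,i]$. Then
\begin{itemize}
\item[(i)] $\omega+X(i+s)-X(i)\ge0$ for $0\le s\le n-i$;
\item[(ii)] $\omega+X(i-1-s)-X(i-1)\ge0$ for $0\le s\le i-1$, and at $s=i-1$ this quantity is at most $a+g(i)+2\omega$.
\end{itemize}
Given $\omega$, these are events for two independent Brownian motions started at $\omega$. By \eqref{kernel}, their probabilities are at most
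\[
\frac{C(1+\omega)}{\sqrt{n+1-i}}\qquad\text{and}\qquad\frac{C(1+\omega)}{\sqrt i}\Big(1\wedge\frac{(a+g(i)+2\omega)^2}{i}\Big).
\]
All moments of $\omega$ are finite, so
\[
\pi_n(a)\le C\sum_{i=1}^n\frac{(1\wedge a^2/i)+g(i)^2/i}{\sqrt{i(n+1-i)}} .
\]
The terms with $i\le n/2$ sum to at most $Ca/\sqrt n$, because $\sum_ii^{-1/2}(1\wedge a^2/i)\le Ca$ and $\sum_ig(i)^2i^{-3/2}<\infty$. For $i>n/2$ the numerator is at most $Ca/\sqrt n$, while $\sum_i(i(n+1-i))^{-1/2}\le C$. This proves \eqref{one}.
\end{proof}

The second lemma uses the notation \eqref{defs}.

\begin{lemma}\label{L-bridge}
There is an absolute constant $K$ with the following property. Let $L$ be large, $K\le z\le\sqrt L$, $a\in[z,z+1]$ and $b\in[K,K+1]$. Let $X$ be a Brownian bridge of length $L$ from $a$ to $b$, conditioned to stay positive. Then $X$ satisfies conditions {\rm(b)} and {\rm(c)} of Section \ref{s-low} with probability at least $1/2$.
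\end{lemma}

\begin{proof}
In this proof the constants do not depend on $K$. The process $X$ is a three-dimensional Bessel bridge \cite[Chapter XI, \S3]{RY}. That is, $X=|V|$, where $V$ is Brownian motion in $\R^3$, started at a point of norm $a$ and conditioned on $|V(L)|=b$. Condition also on $V(L)$. Then $V=m+V^0$, where $V^0$ is a Brownian bridge from $0$ to $0$ in $\R^3$, and $m$ is affine with $|m(0)|=a$ and $|m(L)|=b$. For $L$ large, $|m'|\le1/3$.

A linear Brownian bridge from $0$ to $0$ of length $L$ crosses the line from height $p>0$ to height $q>0$ with probability $e^{-2pq/L}$. Apply this to each coordinate of $\pm V^0$ and of its time reversal. With probability at least $1-12e^{-K/3}$,
\[
|V^0(s)|\le K/2+\big(s\wedge(L-s)\big)\qquad\text{for all }s .
\]
We also have $|m(s)|\le z+1$ and $|m(s)|\le K+1+L-s$. So on this event $X(s)\le z+1+K/2+s$ and $X(s)\le 3K/2+1+2(L-s)$. Since $\rho\ge3/2$, these bounds give (b) for $K\ge2$.

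For (c), fix $k$ and write $d=d(k)\ge K$. The Gaussian vector $V(k+2)-V(k-1)$ has mean of norm at most $1$ and coordinates of variance at most $3$. Hence
\[
\Pb\big(X(k-1)>X(k+2)+\psi_k\big)\le Ce^{-c\psi_k^2}\le Cd^{-9/8}.
\]
Next let $n=(k+2)\wedge(L-k-2)$. The coordinates of $V(k+2)$ are independent, with variance between $n/2$ and $n$. If $n\ge d/4$, bounding the density gives
\[
\Pb\big(X(k+2)<2\psi_k\big)\le C\psi_k^3d^{-3/2}=Cd^{-9/8}.
\]
If $n<d/4$, then $|m(k+2)|\ge d(k+2)-2n\ge d/2-2$. For $K$ large, the same event then requires $|V^0(k+2)|\ge d/4$, which has probability at most $Ce^{-cd}\le Cd^{-9/8}$.

Thus (c) fails with probability at most $C\sum_kd(k)^{-9/8}\le CK^{-1/8}$. It remains to take $K$ large.
\end{proof}

\end{document}
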